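\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}{\,\mathrm{d}}

\title{\textbf{Persuading a Wishful Thinker about Many States}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender designs information for a privately informed receiver whose beliefs lean towards the outcomes he likes. With two states, Augias and Barreto show that strong wishful thinking turns upper-censorship into lower-censorship. We allow any prior on $[0,1]$ and any degree of wishfulness. Every optimal signal then pools at most three states, and all pools straddle a common pivot. Above an explicit threshold that does not depend on the prior, the sender discloses only an interval of states and pools the two tails with each other. When the best state is isolated and wishfulness is high, we find the optimal policy exactly, without log-concavity. With two states, we find the exact degrees of wishfulness at which conclusive bad news disappears and conclusive good news appears.
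\end{abstract}

\section{Introduction}

A person who believes what he would like to be true can act on a very small hope. Someone who informs him must therefore think about which outcomes a message leaves possible, and not only about which ones it makes likely. \citet{AB} study this problem with two states and a receiver who is privately informed about his preferences. Their main theorem says that, if the sender does not know which outcome the receiver hopes for, she uses \emph{upper-censorship} when he is nearly Bayesian and \emph{lower-censorship} when he is sufficiently wishful. The two thresholds come from limit arguments, and the range between them is not analyzed.

The Bayesian benchmark for that theorem holds for every prior on an interval of states \citep{KMZ}. In this paper we ask what the wishful counterpart is at the same level of generality, and we do so for every degree of wishfulness.

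Our main result has two parts. Theorem~\ref{thm:main} holds for every prior and every positive degree of wishfulness. It shows that an optimal signal never pools more than three states, and that all pools straddle a single \emph{pivot}, above which no state is disclosed. With an atomless prior, no censorship policy other than full disclosure is ever optimal. Theorem~\ref{thm:reversal} identifies the form that the reversal takes instead: the sender discloses an interval of intermediate states and pools bad states with good ones. We give a necessary and sufficient condition for this to happen at every prior, and an explicit threshold above which the condition holds.

Two further results connect this picture to the binary model. Theorem~\ref{thm:high} solves the problem exactly for a highly wishful receiver whenever the best state is isolated, and so for every finite state space. Each state has its own signal, and the best state imitates each of the others with a small probability, which we compute. With two states this is lower-censorship, which therefore does not require log-concave types. Theorem~\ref{thm:binary} covers the whole range of wishfulness in the binary model. Conclusive bad news disappears at one exact threshold, and conclusive good news appears at another. Either threshold can come first.

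To prove these results, we attach a shadow price to each state and compare it with the marginal value of adding that state to a signal. The derivative of this marginal value is a positive sum of exponentials, hence log-convex, while the type density is log-concave. Their ratio is therefore convex, and this limits how pools and disclosed states can be arranged.

\paragraph{Related literature.}
The framework is that of \citet{KG}, with the updating rule of \citet{CL}. \citet{dCZ} treat persuasion under general non-Bayesian rules. The model, and the observation that uncertainty about the receiver's hopes can reverse censorship, are due to \citet{AB}. \citet{GM} obtain a similar binary reversal from a divided Bayesian audience. \citet{FHTW} show that censorship remains optimal with many states when the receiver makes logit errors, which contrasts with Theorem~\ref{thm:main}.

We use the duality theorem of \citet{DK}. Our methods are closest to those of \citet{KCW}, who study non-linear persuasion with a one-dimensional response. When $p=1$ in the notation below, our problem is of that kind, and the facts that pools are pairs and do not cross are instances of their pairwise and single-peaked disclosure. Our splitting argument adapts theirs, and they also prove a uniqueness result. They obtain nested pairs by assuming that any two states are worth pooling, which generally fails here; the pivot property takes the place of that assumption. When $0<p<1$, the response is two-dimensional and their results do not apply. Nested pooling also appears in \citet{GL} and \citet{GS}.

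\section{Model}

\subsection{Setting}

\paragraph{Actions, states and material payoffs.}
A sender (she) and a receiver (he) share a prior $\mu_0$ about a state $\omega\in[0,1]$. Its support $\Omega$ has at least two points, and $\bar\omega=\max\Omega$. The receiver chooses $a\in\{0,1\}$. The sender gets $a$, and the receiver gets
\[
u(a,\omega,\gamma,\theta)=a(\omega-\theta)+\gamma\theta(1-\omega).
\]
Only the receiver knows $(\gamma,\theta)\in\{0,1\}\times[0,1]$. The variables $\omega$, $\gamma$ and $\theta$ are independent, $\Pr(\gamma=1)=p$, and $\theta$ has distribution function $F$. Its density $f$ is strictly positive and continuously differentiable on $[0,1]$, and we write $\varphi=f'/f$. Log-concavity of $f$ is assumed only where stated.

\paragraph{Receiver's beliefs and behavior.}
At the Bayesian posterior $\mu$, the receiver picks an action $a$ and a belief $\eta$ to maximize
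\[
\int u(a,\omega,\gamma,\theta)\,\eta(\mathrm{d}\omega)-\frac1\rho\int\ln\frac{\mathrm{d}\eta}{\mathrm{d}\mu}\dd\eta .
\]
The parameter $\rho>0$ is his degree of \emph{wishfulness}. Let $V(\mu)$ be the probability that he chooses $a=1$. Ties will have probability zero.

\paragraph{Information design problem.}
An \emph{information policy} is a distribution $\pi\in\Delta(\Delta(\Omega))$ with mean $\mu_0$. The sender chooses one to maximize $\int V\dd\pi$. The \emph{states of} a posterior are the points of its support, and a posterior with more than one state is a \emph{pool}. The pools of a policy $\pi$ are those in $\supp\pi$, and $\pi$ \emph{discloses} $\omega$ if $\delta_\omega\in\supp\pi$. Upper-censorship discloses the states below some point and puts those above it in one pool, possibly randomizing at that point. Lower-censorship is the mirror image.

\subsection{Discussion of the benchmarks}

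\citet{AB} take $\Omega=\{0,1\}$ and $f$ log-concave. For a Bayesian receiver, $V(\mu)=F(\int\omega\dd\mu)$, and log-concavity makes upper-censorship optimal at every prior \citep{KMZ}. The same holds for a wishful receiver when $p=0$. Indeed, by \eqref{eq:V} below, $V$ is then a convex-concave function of the posterior mean of $e^{\rho\omega}$. We therefore assume throughout that $p\in(0,1]$.

\section{Optimal persuasion of a wishful receiver}

\subsection{Behavioral implications of wishful thinking}

\begin{proposition}[{\citealp{CL}; \citealp[Proposition 1 and Appendix A]{AB}}]\label{prop:behavior}
An action is optimal for the receiver at $\mu$ if and only if it maximizes $\int e^{\rho u(a,\omega,\gamma,\theta)}\,\mu(\mathrm{d}\omega)$.
\end{proposition}

Hence a receiver of type $(\gamma,\theta)$ chooses $a=1$ when $\theta\le\vartheta_\gamma(\mu)$. Here
\[
\vartheta_0(\mu)=\frac1\rho\ln\int e^{\rho\omega}\,\mu(\mathrm{d}\omega),
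\]
and $\vartheta_1(\mu)$ is the unique solution $y$ of
\[
\int w(y,\omega)\,\mu(\mathrm{d}\omega)=0,\qquad\text{where}\quad w(y,\omega)=e^{\rho(1-y)\omega}-e^{\rho y(1-\omega)} .
\]
The function $w$ is strictly decreasing in $y$ and has the sign of $\omega-y$. So $\vartheta_\gamma(\delta_\omega)=\omega$, and for a pool both numbers lie strictly between its lowest and highest states. We call $\vartheta_1(\mu)$ the \emph{cutoff} of $\mu$.

\subsection{Restating the sender's problem}

Writing $y=\vartheta_1(\mu)$ and $z=\vartheta_0(\mu)$, we have
\begin{equation}\label{eq:V}
V(\mu)=pF(y)+(1-p)F(z).
\end{equation}
Let $D=-\int w_y(y,\omega)\,\mu(\mathrm{d}\omega)$, where the subscript denotes a partial derivative. The \emph{marginal value} of state $\omega$ in the posterior $\mu$ is $L_\mu(\omega)=pL^1_\mu(\omega)+(1-p)L^0_\mu(\omega)$, where
\[
L^1_\mu(\omega)=F(y)+f(y)\frac{w(y,\omega)}{D},\qquad
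L^0_\mu(\omega)=F(z)+f(z)\frac{e^{\rho(\omega-z)}-1}{\rho}.
\]
By implicit differentiation, $L_\mu(\omega)-V(\mu)$ is the derivative of $V$ at $\mu$ in the direction $\delta_\omega-\mu$. At an optimum, each state is sent to the signals in which its marginal value is highest.

\begin{lemma}\label{lem:price}
An optimal policy exists. There is a continuous function $P$ on $\Omega$ with $\int P\dd\mu\ge V(\mu)$ for all $\mu\in\Delta(\Omega)$, such that a policy is optimal if and only if its support lies in
\[
\Lambda=\Big\{\mu\in\Delta(\Omega):\int P\dd\mu=V(\mu)\Big\}.
\]
Moreover $P\ge F$, and every $\mu\in\Lambda$ satisfies $L_\mu\le P$ on $\Omega$, with equality on $\supp\mu$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:price}.
\end{proof}

\subsection{Main result}

\begin{theorem}[Optimal information policy]\label{thm:main}
Let $f$ be log-concave, and take any prior and any $\rho>0$. Let $\pi$ be optimal, and let the pivot $\omega^*$ be the highest cutoff in $\supp\pi$.
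\begin{enumerate}[(i)]
\item Every pool of $\pi$ has at most three states, and exactly two if $p=1$.
\item Every pool of $\pi$ has a state strictly below $\omega^*$ and a state weakly above $\omega^*$. No state strictly above $\omega^*$ is disclosed.
\item Let $p=1$. Distinct posteriors in $\supp\pi$ have distinct cutoffs. If $\mu$ has a lower cutoff than $\mu'$, then $\min\supp\mu\le\min\supp\mu'$; if $\mu$ is also a pool, then $\max\supp\mu'\le\max\supp\mu$. If the prior is atomless, the optimal policy is unique.
\end{enumerate}
Part (i) does not need log-concavity, and its bound of three is attained.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The reason for (i) is that a large pool can be split into two posteriors that induce the same behavior but differ in their sensitivity to further evidence. The sender then gains by moving good states to the more sensitive one. Thus the exact optimality of upper-censorship for small $\rho$ is special to coarse priors. Part (ii) rules out any policy that discloses a state strictly above a pool, as lower-censorship typically does once there are more than two states. Part (iii) says that, when $p=1$, the pools are nested pairs and the widest pair is the worst news among them.

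The next definition isolates the feature of binary lower-censorship that does generalize.

\begin{definition}[Reversed policy]
A policy is \emph{reversed} if each of its pools has a state strictly below every disclosed state.
\end{definition}

With two states, lower-censorship is reversed and partially informative upper-censorship is not. For $0\le x\le\omega\le1$, let
\[
J(x,\omega)=L_{\delta_x}(\omega)=F(x)+f(x)\big(pe^{-\rho x(\omega-x)}+1-p\big)\frac{e^{\rho(\omega-x)}-1}{\rho}.
\]
This is the marginal value of adding $\omega$ to a signal that would otherwise disclose $x$.

\begin{theorem}[Reversal]\label{thm:reversal}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose that $p=1$ or $\rho\ge\max\varphi$. All optimal policies are reversed at every prior if and only if
\begin{equation}\label{eq:R}
x\mapsto\max\{J(x,\omega),F(\omega)\}\ \text{ is nonincreasing on $[0,\omega]$, for every $\omega\in(0,1]$.}\tag{R}
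\end{equation}
\item Suppose that $f$ is log-concave and twice continuously differentiable. All optimal policies are reversed at every prior if
\[
\rho\ge\max_{[0,1]}\,(\varphi-\varphi'),
\]
and also if $p=1$ and $\rho\ge\frac12\max(-\varphi')$.
\item Suppose that $f$ is log-concave. If a reversed optimal policy discloses some state, let $\omega_L$ and $\omega_H$ be the lowest and highest disclosed states. Then every pool has a state strictly below $\omega_L$, a state weakly above $\omega_H$, and no state in $(\omega_L,\omega_H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:reversal}.
\end{proof}

Condition \eqref{eq:R} says that, whenever a good state is worth hiding, it is worth most when hidden in the worst news. The first threshold in (ii) depends neither on the prior nor on $p$. It is zero for uniform types, so that any wishfulness produces the reversal. For a normal density with parameters $(m,\sigma^2)$ truncated to $[0,1]$, the two thresholds are $(1+m)/\sigma^2$ and $1/(2\sigma^2)$. When $p=1$, the two theorems together say that above the threshold the sender discloses a possibly empty middle interval and pairs the remaining states, the worst with the best.

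\subsection{Highly wishful receivers}

For $\omega\in\Omega$, let
\[
\theta_\infty(\omega)=\frac{\bar\omega}{1+\bar\omega-\omega},\qquad
v_\omega(\varepsilon)=V\big((1-\varepsilon)\delta_\omega+\varepsilon\delta_{\bar\omega}\big).
\]
The type $(1,\theta_\infty(\omega))$ values action $1$ in state $\bar\omega$ as much as action $0$ in state $\omega$. The next theorem does not assume log-concavity.

\begin{theorem}[High wishfulness]\label{thm:high}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose that $\Omega\setminus\{\bar\omega\}\subseteq[0,\bar\omega-g]$ for some $g>0$. There is $\rho^*$, depending only on $f$, $p$, $g$ and $\mu_0(\{\bar\omega\})$, such that the optimal policy is unique for $\rho\ge\rho^*$. Each state $\omega<\bar\omega$ always induces the posterior $(1-\varepsilon(\omega))\delta_\omega+\varepsilon(\omega)\delta_{\bar\omega}$, and one further signal discloses $\bar\omega$. The weight $\varepsilon(\omega)$ is the unique root in $(0,g/10)$ of
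\begin{equation}\label{eq:root}
v_\omega(\varepsilon)+(1-\varepsilon)v_\omega'(\varepsilon)=F(\bar\omega),
\end{equation}
and, uniformly in $\omega$,
\begin{equation}\label{eq:rate}
\lim_{\rho\to\infty}\rho\,\varepsilon(\omega)=
\frac{p\,f(\theta_\infty(\omega))/(1+\bar\omega-\omega)+(1-p)f(\bar\omega)}
{p\,\big(F(\bar\omega)-F(\theta_\infty(\omega))\big)}.
\end{equation}
\item Let $\Omega=\{0,1\}$. For $\rho$ above a threshold depending only on $f$ and $p$, the unique optimal policy is the lower-censorship policy in (i) if $\mu_0(\{1\})>\varepsilon(0)$, and is uninformative otherwise.
\item For every prior, as $\rho\to\infty$ the sender's value converges to
\[
p\int F(\theta_\infty(\omega))\,\mu_0(\mathrm{d}\omega)+(1-p)F(\bar\omega).
\]
Under optimal policies, the realized posterior and state satisfy $\vartheta_1(\mu)-\theta_\infty(\omega)\to0$ in probability.
\end{enumerate}
\end{theorem}
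\begin{proof}
See Appendix~\ref{app:high}.
\end{proof}

A highly wishful receiver responds mainly to the best and the worst states that a signal leaves possible. A small weight on the best state raises the cutoff from $\omega$ to about $\theta_\infty(\omega)$, whereas any weight on a lower state pulls it down. So the sender separates the states but never rules out the best one. Since $\theta_\infty$ is strictly increasing, part (iii) shows that the signal identifies the state in the limit. Yet the limiting value strictly exceeds that of full disclosure, because $\theta_\infty(\omega)>\omega$ for $\omega<\bar\omega$. Part (ii) contains the lower-censorship result of \citet{AB}.\footnote{Their proof treats the curvature contributed by $\gamma=0$ as negligible for large $\rho$. At a fixed interior belief it is of order $1/\rho$, like that contributed by $\gamma=1$, which is why $f(\bar\omega)$ appears in \eqref{eq:rate}. Our proof is independent of theirs.}

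\subsection{Implications for the binary model}

Now let $\Omega=\{0,1\}$, and identify a belief with the probability of state $1$. Type $(\gamma,\theta)$ is indifferent at the belief $G_\gamma(\theta,\rho)$, where
\[
G_0(\theta,\rho)=\frac{e^{\rho\theta}-1}{e^\rho-1},\qquad
G_1(\theta,\rho)=\frac{e^{\rho\theta}-1}{e^{\rho\theta}+e^{\rho(1-\theta)}-2}.
\]
With the convention $\sup\emptyset=0$, define
\begin{align*}
\rho_0&=\sup\{\rho>0: V(\mu)\ge V'(0)\mu\ \text{ for some }\mu\in(0,1]\},\\
\rho_1&=\inf\{\rho>0: 1-V(\mu)\le V'(1)(1-\mu)\ \text{ for some }\mu\in[0,1)\}.
\end{align*}

\begin{theorem}[Exact thresholds]\label{thm:binary}
Both $\rho_0$ and $\rho_1$ are finite.
\begin{enumerate}[(i)]
\item If $\rho<\rho_0$, then at all sufficiently low priors upper-censorship is optimal and every optimal policy discloses state $0$. If $\rho>\rho_0$, no optimal policy discloses state $0$ at any prior.
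\item Suppose that $p=1$, or that $f$ is log-concave with $f(1)\le1$. If $\rho>\rho_1$, then at all sufficiently high priors lower-censorship is optimal and every optimal policy discloses state $1$. If $\rho<\rho_1$, no optimal policy discloses state $1$ at any prior.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:binary}.
\end{proof}

The content of the theorem is that each switch happens only once. For log-concave $f$, the condition $f(1)\le1$ only excludes cases in which full disclosure is uniquely optimal for a Bayesian receiver. One might hope for a single threshold separating upper-censorship from lower-censorship at all priors. There is no such threshold in general, and log-concavity alone puts no restriction on the binary solution at a given $\rho$.

\begin{proposition}\label{prop:gap}
Let $\Omega=\{0,1\}$.
\begin{enumerate}[(i)]
\item If $p=1$ and $f$ is log-concave and symmetric about $1/2$, then $\rho_1<\rho_0$, unless $F$ is uniform or equals $G_1(\cdot,\rho)$ for some $\rho$.
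\item If $f$ is log-concave with $f(1)\le1$, then $\rho_0<\rho_1$ for all sufficiently small $p$.
\item Let $p=1$, and fix $\rho>0$ and any $H\in C^3[0,1]$. There is a strictly log-concave $f$ with $f(1)<1$ such that, at every prior, the optimal policies are exactly the maximizers of $\int H\dd\pi$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:binary}.
\end{proof}

Between the thresholds, both forms of censorship are used in case (i), at different priors, and neither is used in case (ii). Outside the setting of Theorem~\ref{thm:high}, our many-state results determine the shape of optimal policies but do not give a formula for their weights. We also leave open whether uniqueness for atomless priors extends to $0<p<1$.

\begin{thebibliography}{99}

\bibitem[Augias and Barreto(2020)]{AB}
Augias, V. and Barreto, D. M. A. (2020). Persuading a wishful thinker. arXiv:2011.13846, revised version.

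\bibitem[Caplin and Leahy(2019)]{CL}
Caplin, A. and Leahy, J. (2019). Wishful thinking. NBER Working Paper 25707.

\bibitem[de Clippel and Zhang(2022)]{dCZ}
de Clippel, G. and Zhang, X. (2022). Non-Bayesian persuasion. \emph{Journal of Political Economy}, 130(10).

\bibitem[Dworczak and Kolotilin(2024)]{DK}
Dworczak, P. and Kolotilin, A. (2024). The persuasion duality. \emph{Theoretical Economics}, 19(4). arXiv:1910.11392.

\bibitem[Feng et~al.(2026)]{FHTW}
Feng, Y., Ho, C.-J., Tang, W. and Wei, T. (2026). Less rational, more transparent: Censorship as (robustly) optimal disclosure. arXiv:2611.29456.

\bibitem[Gitmez and Molavi(2022)]{GM}
Gitmez, A. A. and Molavi, P. (2022). Informational autocrats, diverse societies. arXiv:2203.12698.

\bibitem[Goldstein and Leitner(2018)]{GL}
Goldstein, I. and Leitner, Y. (2018). Stress tests and information disclosure. \emph{Journal of Economic Theory}, 177.

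\bibitem[Guo and Shmaya(2019)]{GS}
Guo, Y. and Shmaya, E. (2019). The interval structure of optimal disclosure. \emph{Econometrica}, 87(2).

\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E. and Gentzkow, M. (2011). Bayesian persuasion. \emph{American Economic Review}, 101(6).

\bibitem[Kolotilin et~al.(2025)]{KCW}
Kolotilin, A., Corrao, R. and Wolitzky, A. (2025). Persuasion and matching: Optimal productive transport. \emph{Journal of Political Economy}, 133. arXiv:2311.02889.

\bibitem[Kolotilin et~al.(2022)]{KMZ}
Kolotilin, A., Mylovanov, T. and Zapechelnyuk, A. (2022). Censorship as optimal persuasion. \emph{Theoretical Economics}, 17(2).

\end{thebibliography}

\clearpage
\appendix
\begin{center}
\Large\textbf{Mathematical Appendix}
\end{center}

Throughout, $x$ denotes a state. Given a posterior $\mu$, we write $y=\vartheta_1(\mu)$, $z=\vartheta_0(\mu)$ and
\[
E_1(x)=e^{\rho(1-y)x},\qquad E_0(x)=e^{\rho y(1-x)},\qquad I=\int E_1\dd\mu=\int E_0\dd\mu .
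\]
Then $w=E_1-E_0$, $E_1/E_0=e^{\rho(x-y)}$, and
\begin{equation}\label{eq:wy}
-w_y=\rho\big(xE_1+(1-x)E_0\big)\ge\rho,\qquad w_{yy}=\rho^2\big(x^2E_1-(1-x)^2E_0\big).
\end{equation}
Since $D/\rho=I+\int(x-y)w\dd\mu$ and $(x-y)w\ge0$, we have
\begin{equation}\label{eq:D}
\rho I\le D\le2\rho I .
\end{equation}

\section{Proof of Lemma~\ref{lem:price}}\label{app:price}

We use Corollaries 1 and 2 of \citet{DK}. They state that, if $\Omega$ is a compact metric space and $V$ is Lipschitz in the Kantorovich--Rubinstein distance, then an optimal policy exists and there is a Lipschitz $P$ with the properties in the second sentence of the lemma. Here $w$ is Lipschitz in the state and $-w_y\ge\rho$, so $\vartheta_1$ is Lipschitz. So is $\vartheta_0$, and hence so is $V$.

Taking $\mu=\delta_x$ gives $P\ge F$. For $\mu\in\Lambda$ and $x\in\Omega$, we have $V((1-t)\mu+t\delta_x)\le(1-t)V(\mu)+tP(x)$. Differentiating at $t=0$ gives $L_\mu(x)\le P(x)$. Since $\int L_\mu\dd\mu=V(\mu)=\int P\dd\mu$, continuity gives equality on $\supp\mu$. \qed

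\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Preliminaries}

\paragraph{Curvature of $V$.}
Let $\nu$ be a signed measure of total mass zero, and write $[\chi]=\int\chi\dd\nu$. Suppose that $[w]\ne0$, and let dots denote derivatives along $\mu+t\nu$. Differentiating the equations that define $y$ and $z$ gives $\dot y=[w]/D$, $\dot z=[e^{\rho x}]/(\rho e^{\rho z})$, $\ddot z=-\rho\dot z^2$ and $\ddot y=\mathcal C\dot y^2$, where
\[
\mathcal C=2\frac{[w_y]}{[w]}+\frac1D\int w_{yy}\dd\mu .
\]
Therefore
\begin{equation}\label{eq:second}
\ddot V=pf(y)\dot y^2\big(\varphi(y)+\mathcal C\big)+(1-p)f(z)\dot z^2\big(\varphi(z)-\rho\big).
\end{equation}

\paragraph{Properties of $w$.}
Let $k(y,x)=w_x(y,x)=\rho e^{-\rho yx}\big((1-y)e^{\rho x}+ye^{\rho y}\big)>0$.

\begin{lemma}\label{lem:k}
\leavevmode
\begin{enumerate}[(a)]
\item We have $\partial_x\ln k\le\rho$, and $k(y,\cdot)$ is strictly log-convex for $y\in(0,1)$. If $y<y'$, then $k(y,\cdot)/k(y',\cdot)$ is strictly increasing.
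\item Every pool has $z>y$ and $D>k(y,y)$. If $\mu'$ has cutoff $y'>y$, then $\int w(y,\cdot)\dd\mu'\ge w(y,y')$.
\item Fix $y\in(0,1)$. The functions $1,w,e^{\rho x},w_y$ of $x$ are linearly independent on any four points. Each of the triples $1,w,w_y$ and $1,w,e^{\rho x}$ is linearly independent on any three points.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=(1-y)e^{\rho x}/((1-y)e^{\rho x}+ye^{\rho y})$, $\bar\lambda=1-\lambda$ and $K=\rho+1/(y(1-y))$. Then
\[
\partial_x\ln k=\rho(\lambda-y),\qquad\lambda_x=\rho\lambda\bar\lambda,\qquad\lambda_y=-K\lambda\bar\lambda,
\]
which proves (a). For $y\in(0,1)$, the functions $R=e^{\rho x}/k$ and $S=-k_y/k$ of $x$ satisfy
\[
R'=\rho(\bar\lambda+y)R>0,\qquad S'=\rho(1+K\lambda\bar\lambda)>0 .
\]

If $\chi'/k(y,\cdot)$ is strictly increasing, then $\chi$ is a strictly convex function of $w(y,\cdot)$. For a posterior with cutoff $y$ we have $\int w\dd\mu=0=w(y,y)$. So Jensen's inequality gives $\int\chi\dd\mu\ge\chi(y)$, strictly for a pool. Taking $\chi=e^{\rho x}$ gives $z>y$. Taking $\chi=-w_y$ gives $D>-w_y(y,y)=k(y,y)$. Applying the same argument to $\mu'$ and $\chi=w(y,\cdot)$ completes (b).

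By Rolle's theorem, independence of the two triples follows from strict monotonicity of $S$ and $R$. If $c_0+c_1w+c_2e^{\rho x}-c_3w_y$ has four zeros, then $c_1+\rho c_2R+c_3S$ has three, and $\rho c_2R'+c_3S'$ has two. So it suffices to show that $S'/R'$ is strictly decreasing. We compute
\begin{align*}
\frac1\rho\Big(\ln\frac{S'}{R'}\Big)'
&=\frac{K\lambda\bar\lambda(\bar\lambda-\lambda)}{1+K\lambda\bar\lambda}+\frac{\lambda\bar\lambda}{\bar\lambda+y}-(\bar\lambda+y)
=\frac{\lambda-\bar\lambda}{1+K\lambda\bar\lambda}-\frac{\lambda y}{\bar\lambda+y}-y .
\end{align*}
This is negative if $\lambda\le\bar\lambda$. Otherwise $K\ge1/y$ bounds the first term by $y(\lambda-\bar\lambda)/(y+\lambda\bar\lambda)$. That is less than $\lambda y/(\bar\lambda+y)$, because
\[
(\lambda-\bar\lambda)(\bar\lambda+y)-\lambda(y+\lambda\bar\lambda)=-\bar\lambda^3-\bar\lambda y<0.\qedhere
\]
\end{proof}

\subsection{The proof}

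We establish each property for all posteriors in $\Lambda$.

\paragraph{Part (i).}
Suppose that $\mu\in\Lambda$ has at least four states. By Lemma~\ref{lem:k}(c), some linear combination $\chi$ of $1,w,e^{\rho x},w_y$ is orthogonal in $L^2(\mu)$ to the first three functions but not to $w_y$. For small $t>0$, the posteriors $\mu_\pm=(1\pm t\chi)\mu$ have the same support and the same $(y,z)$ as $\mu$, while $D_+\ne D_-$. Both satisfy $\int P\dd\mu_\pm\ge V(\mu)$, with equality on average, so both lie in $\Lambda$. Hence $L_{\mu_+}=P=L_{\mu_-}$ on $\supp\mu$. But
\[
L_{\mu_+}-L_{\mu_-}=pf(y)\big(1/D_+-1/D_-\big)w(y,\cdot)
\]
vanishes only at $y$, a contradiction. If $p=1$, there is no need to preserve $z$. The same argument with $1,w,w_y$ then excludes three states.

\paragraph{Part (ii).}
Fix a pool $\mu\in\Lambda$ with highest state $\bar x$. On $[0,1]$ define
\[
h^\gamma=L^\gamma_\mu-F,\qquad r^\gamma=(L^\gamma_\mu)'/f,\qquad h=ph^1+(1-p)h^0,\qquad r=pr^1+(1-p)r^0 .
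\]
Thus $(h^\gamma)'=f\cdot(r^\gamma-1)$. Since $f$ is log-concave, $r^0$ is convex, and $r^1$ and $r$ are strictly convex by Lemma~\ref{lem:k}(a). We also have $y<z<\bar x$ and
\[
h^1(y)=h^0(z)=0,\qquad r^1(y)<1=r^0(z),\qquad h(\bar x)\ge0,
\]
by Lemmas~\ref{lem:price} and~\ref{lem:k}(b). We claim that
\begin{equation}\label{eq:claim}
r>1\quad\text{and}\quad r^0\ge1\qquad\text{on }[\bar x,1].
\end{equation}

Suppose first that $r^0(y)\le1$. Then $r(y)<1$, and $r^0\ge1$ on $[z,1]$ by convexity. If $r(\bar x)\le1$, then $r^1(\bar x)\le1$, so both $r^1$ and $r$ are below $1$ on $[y,\bar x)$. This gives $h(\bar x)<h(z)=ph^1(z)<0$, a contradiction. So $r(\bar x)>1>r(y)$, and convexity gives \eqref{eq:claim}.

Suppose next that $r^0(y)>1$, that is, $f(y)<f(z)e^{\rho(y-z)}$. For $x\ge y$, Lemma~\ref{lem:k} gives
\[
f(x)r^1(x)<f(y)e^{\rho(x-y)}<f(z)e^{\rho(x-z)}=f(x)r^0(x).
\]
Hence $r^1(z)<1$ and $r(z)<1$. So $r^1<1$ on $[y,z]$, and $h(z)<0\le h(\bar x)$. It follows that $r>1$ somewhere in $(z,\bar x)$, and therefore on $[\bar x,1]$ by convexity. On that interval $r^0\ge r$, which proves \eqref{eq:claim}.

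Now suppose that some $\mu'\in\Lambda$ has $y'=\vartheta_1(\mu')>\bar x$, and let $z'=\vartheta_0(\mu')\ge y'$. By Lemma~\ref{lem:price}, Lemma~\ref{lem:k}(b) and \eqref{eq:claim},
\begin{align*}
V(\mu')\ge\int L_\mu\dd\mu'&\ge pL^1_\mu(y')+(1-p)L^0_\mu(z')\\
&=V(\mu')+ph^1(y')+(1-p)h^0(z')\ge V(\mu')+h(y')>V(\mu').
\end{align*}
This is impossible. So \emph{every cutoff in $\Lambda$ is at most the highest state of every pool in $\Lambda$}. The remaining assertions hold because a pool has a state strictly below its own cutoff, and a disclosed state equals its cutoff.

\paragraph{Part (iii).}
Let $p=1$. If two posteriors in $\Lambda$ have the same cutoff, their average has that cutoff too. So it lies in $\Lambda$ and has at most two states. On two states the cutoff determines the posterior, so the two posteriors coincide.

Let $\mu,\mu'\in\Lambda$ have cutoffs $y<y'$. By Lemma~\ref{lem:k}(a), the function $(L_\mu-L_{\mu'})'/k(y',\cdot)$ is strictly increasing, so $L_\mu-L_{\mu'}$ is strictly quasi-convex. It is nonpositive on $\supp\mu'$ and nonnegative on $\supp\mu$. Hence no state of $\mu$ lies strictly between two states of $\mu'$. Since $\min\supp\mu\le y<\max\supp\mu'$, we get $\min\supp\mu\le\min\supp\mu'$. If $\mu$ is a pool, part (ii) gives $\max\supp\mu\ge y'$. Either $\mu'=\delta_{y'}$ or $y'>\min\supp\mu'$, and in both cases $\max\supp\mu\ge\max\supp\mu'$.

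For uniqueness, index the posteriors $\mu_y\in\Lambda$ by their cutoffs, and let $y^*$ be the largest cutoff. The lowest state $\ell(y)$ of $\mu_y$ is nondecreasing in $y$ and at most $y^*$. Any other state of $\mu_y$ is at least $y^*$. View an optimal $\pi$ as a distribution of cutoffs, and put $\tilde\pi(\mathrm{d}y)=\mu_y(\{\ell(y)\})\,\pi(\mathrm{d}y)$. If $\mu_0$ is atomless, Bayes plausibility says that $\ell$ maps $\tilde\pi$ to the restriction of $\mu_0$ to $[0,y^*]$. The level sets of $\ell$ are then $\tilde\pi$-null, so $\tilde\pi([0,y])=\mu_0([0,\ell(y)])$ for every cutoff $y$. This determines $\tilde\pi$, and hence $\pi$.

\paragraph{The bound of three is attained.}
Fix $\rho$ and a prior with three states. Let $\Sigma$ be the segment of posteriors with $\vartheta_0(\mu)=\vartheta_0(\mu_0)$. Along $\Sigma$ we have $[w]\ne0$ by Lemma~\ref{lem:k}(c), so $\mathcal C$ is bounded. Take $f(\theta)\propto e^{-c\theta}$ with $c$ large. By \eqref{eq:second}, $F\circ\vartheta_1$ is strictly concave on $\Sigma$, and $F\circ\vartheta_0$ is a strictly concave function of $\int e^{\rho x}\dd\mu$.

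Let $\pi_p$ be optimal for the parameter $p$. Comparing it with the uninformative policy gives $\int F\circ\vartheta_1\dd\pi_p\ge F(\vartheta_1(\mu_0))$. Any weak limit of $\pi_p$ as $p\to0$ maximizes $\int F\circ\vartheta_0\dd\pi$, so it is supported on $\Sigma$. By the last inequality it is uninformative. For small $p$, therefore, $\pi_p$ has a pool with three states. \qed

\section{Proof of Theorem~\ref{thm:reversal}}\label{app:reversal}

\subsection{Preliminaries}

Fix $\omega$. For $x\in[0,\omega)$, put $b=e^{-\rho x(\omega-x)}$ and
\[
\beta=\frac{pb}{pb+1-p},\qquad N=\frac{e^{\rho x(\omega-x)}-1}{e^{\rho(\omega-x)}-1},\qquad T=2x-\omega+N .
\]
Differentiating $J$ gives
\begin{equation}\label{eq:Jx}
J_x(x,\omega)=f(x)(pb+1-p)\big(e^{\rho(\omega-x)}-1\big)\,\Gamma(x),\qquad\Gamma=\beta T-1+\varphi/\rho .
\end{equation}
The ratio $(e^{xt}-1)/(e^t-1)$ is increasing in $x$, nonincreasing in $t>0$, and at most $x$. Hence $N'\ge0$ and $T\le2x$. Since $\beta\le p$, we also have $\beta T\le2px$.

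\subsection{The proof}

\paragraph{Part (i), sufficiency.}
Suppose that $\Lambda$ contains $\delta_x$ and a pool $\mu$ with cutoff $y\ge x$. Let $\omega$ be the highest state of $\mu$. Since $D>k(y,y)$, we have $L^1_\mu(\omega)<L^1_{\delta_y}(\omega)$. If $p<1$, then $\varphi\le\rho$, and
\[
\frac{\mathrm{d}}{\mathrm{d}\theta}L^0_{\delta_\theta}(\omega)=f(\theta)\big(\varphi(\theta)/\rho-1\big)\big(e^{\rho(\omega-\theta)}-1\big)\le0\qquad\text{for }\theta\le\omega .
\]
So in that case $L^0_\mu(\omega)=L^0_{\delta_z}(\omega)\le L^0_{\delta_y}(\omega)$. By Lemma~\ref{lem:price},
\[
\max\{J(x,\omega),F(\omega)\}\le P(\omega)=L_\mu(\omega)<J(y,\omega),
\]
which contradicts \eqref{eq:R}. So every disclosed state lies strictly above the cutoff of every pool, and hence above its lowest state.

\paragraph{Part (i), necessity.}
If \eqref{eq:R} fails, there are $x<\omega$ with $J(x,\omega)>F(\omega)$ and $J_x(x,\omega)>0$. By \eqref{eq:Jx} and $\beta T\le2px$, we have $\varphi(x)>\rho(1-2px)$.

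Apply \eqref{eq:second} on the segment from $\delta_x$ to $\delta_{x'}$, and let $x'\downarrow x$. Uniformly on the segment, $\dot y$ and $\dot z$ are asymptotic to $x'-x$. Also $[w_y]/[w]\to k_y(x,x)/k(x,x)=0$ and $\int w_{yy}\dd\mu/D\to\rho(2x-1)$. Hence
\[
\ddot V/(x'-x)^2\to f(x)\big(\varphi(x)-\rho(1-2px)\big)>0 .
\]
So we can fix $x'\in(x,\omega)$ such that $V$ is strictly convex on the segment and $J(x',\omega)>J(x,\omega)$. Strict convexity gives $L_{\delta_x}(x')<F(x')$.

Let $\pi_n$ be optimal, with price function $P_n$, at the prior $(1-\frac1n)\frac12(\delta_x+\delta_{x'})+\frac1n\delta_\omega$. Each $\pi_n$ does at least as well as full disclosure. By strict convexity, $\pi_n$ therefore converges weakly to full disclosure of $x$ and $x'$. So there are $\mu_n,\mu_n'\in\supp\pi_n$ with $\mu_n\to\delta_x$ and $\mu_n'\to\delta_{x'}$. For large $n$,
\[
P_n(\omega)\ge L_{\mu_n'}(\omega)>\max\{L_{\mu_n}(\omega),F(\omega)\},\qquad P_n(x')\ge F(x')>L_{\mu_n}(x').
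\]
By Lemma~\ref{lem:price}, $\mu_n=\delta_x$ and $\omega$ is not disclosed. Thus $\pi_n$ discloses the lowest state and has a pool, so it is not reversed.

\paragraph{Part (ii).}
It suffices to show that $\Gamma$ stays positive once it is positive. For then $J_x(x,\omega)>0$ implies $J(x,\omega)<J(\omega,\omega)=F(\omega)$, which gives \eqref{eq:R}.

If $p=1$ and $\rho\ge\frac12\max(-\varphi')$, then $\beta=1$ and $\Gamma'\ge2+\varphi'/\rho\ge0$.

Now let $\rho\ge\max(\varphi-\varphi')$. As $\varphi'\le0$, we have $\varphi\le\rho$, so part (i) applies. Moreover $e^{-x}(1-\varphi/\rho)$ is nonnegative and nonincreasing. If $\Gamma(x_0)>0$, then $T(x_0)>0$, and so $T>0$ on $[x_0,\omega)$. On that interval,
\[
(\beta T)'=\beta\big(2+N'-(1-\beta)\rho(\omega-2x)T\big)\ge2\beta\ge\beta T .
\]
The first inequality is clear for $x\ge\omega/2$. For $x<\omega/2$, it follows from $T<N$ and $N'\ge\rho(\omega-2x)N$; the latter comes from logarithmic differentiation of $N$. So $e^{-x}\beta T$ is nondecreasing on $[x_0,\omega)$, and hence so is $e^{-x}\Gamma$.

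\paragraph{Part (iii).}
Every pool has a state $x_1<\omega_L$ by definition, and a state weakly above $\omega_H$ by Theorem~\ref{thm:main}(ii). Suppose that it also has a state $x\in(\omega_L,\omega_H)$. With $h$ and $r$ as in Appendix~\ref{app:main}, Lemma~\ref{lem:price} gives $h(x_1)\ge0\ge h(\omega_L)$ and $h(x)\ge0\ge h(\omega_H)$. The mean value theorem yields three increasing points at which $r\le1$, $r\ge1$ and $r\le1$. This contradicts the strict convexity of $r$. \qed

\section{Proof of Theorem~\ref{thm:high}}\label{app:high}

Write $M=\bar\omega$, $m=\mu_0(\{M\})$, $f_-=\min f$ and $f_+=\max f$. For a posterior $\mu$, let $\varepsilon=\mu(\{M\})$. Note that $g\le M\le1$. Posteriors in $\Lambda$ have finite support by Appendix~\ref{app:main}. In Steps 1--3, all constants and the meaning of ``large $\rho$'' depend only on $f$, $p$ and $g$.

\paragraph{Step 1: a profitable split.}
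\emph{There is $\kappa>0$ such that, for large $\rho$, no $\mu\in\Lambda$ with $\varepsilon>0$, $y\ge g/3$ and lowest state $x$ has another state $x'$ with $E_1(x')\le\kappa\varepsilon E_0(x)$.}

Suppose otherwise. Take $\nu=\delta_{x'}-\delta_x$, $\ell=\min\{1,\rho(x'-x)\}$ and $B=E_0(x)-E_0(x')$. Then $B\ge(1-e^{-y\ell})E_0(x)\ge g\ell E_0(x)/6$. For $\rho\ge1$, both $[E_1]$ and $(x'-x)E_1(x)$ are at most $\ell E_1(x')\le6\kappa B/g$. Hence $B\le[w]\le(1+6\kappa/g)B$, and
\[
[w_y]/\rho=(1-x)B+(x'-x)E_0(x')-x'[E_1]-(x'-x)E_1(x)\ge(1-x-12\kappa/g)B .
\]
Take $\kappa\le g^2/72$. Since $1-x\ge g$, the right side is positive, and $[w_y]/[w]\ge\rho(1-x-18\kappa/g)$. As $x$ is the lowest state, \eqref{eq:wy} gives $\int w_{yy}\dd\mu\ge-\rho(1-x)D$. So $\mathcal C\ge\rho(1-x-36\kappa/g)\ge\rho g/2$. Next, by \eqref{eq:D} and $I\le E_1(M)$,
\[
\dot y\ge\frac{g\ell E_0(x)}{12\rho I},\qquad
0<\dot z\le\frac{\ell e^{\rho(x'-M)}}{\rho\varepsilon}\le\frac{\ell E_1(x')}{\rho\varepsilon E_1(M)}\le\frac{\kappa\ell E_0(x)}{\rho I}\le\frac{12\kappa}{g}\dot y .
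\]
For large $\rho$, \eqref{eq:second} gives $\ddot V\ge\rho\dot y^2\big(pf_-g/4-2f_+(12\kappa/g)^2\big)$, which is positive for small $\kappa$. But $\mu$ maximizes $V(\mu)-\int P\dd\mu$ and has atoms at $x$ and $x'$, so $\ddot V\le0$. This is a contradiction.

\paragraph{Step 2: cutoffs are bounded away from $M$.}
Let $\mu\ne\delta_M$ have $y>M-g^2/4$, so that $y\ge3g/4$. For large $\rho$, each state $x<M$ satisfies
\[
E_0(x)\ge e^{\rho yg}E_0(M)\ge e^{\rho g^2/2}E_1(M),\qquad-w(y,x)\ge E_0(x)/2 .
\]
Then $\int w\dd\mu=0$ gives $\varepsilon\ge(1-\varepsilon)e^{\rho g^2/2}/2$, so $\varepsilon>1/2$. Step 1 with $x'=M$ shows that $\mu\notin\Lambda$.

Consequently $y\le M-g^2/4$ for every $\mu\in\Lambda\setminus\{\delta_M\}$, and for every posterior with $\varepsilon\le1/2$. For all these posteriors, $w(y,M)\ge E_1(M)/2$ and
\begin{equation}\label{eq:small}
E_1(x)\le e^{-\rho g^3/4}E_1(M)\quad\text{for every state }x<M .
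\end{equation}
Using \eqref{eq:D}, $I\ge\varepsilon E_1(M)$ and $e^{\rho z}\ge\varepsilon e^{\rho M}$, we obtain
\begin{equation}\label{eq:bounds}
\frac{pf_-}{4\rho\,(\varepsilon+e^{-\rho g^3/4})}\le L_\mu(M)-V(\mu)\le\frac{f_+}{\rho\varepsilon},\qquad
F(M)-V(\mu)\ge\frac{pf_-g^2}{4}.
\end{equation}
If $\mu\in\Lambda\setminus\{\delta_M\}$ and $\varepsilon>0$, then $L_\mu(M)=P(M)\ge F(M)$. So there is a constant $C$ such that $\varepsilon\le C/\rho$ on $\Lambda\setminus\{\delta_M\}$.

\paragraph{Step 3: two-state posteriors.}
Let $\mu=(1-\varepsilon)\delta_x+\varepsilon\delta_M$ with $x\le M-g$ and $0\le\varepsilon\le g/10$, and take $\nu=\delta_M-\delta_x$. From $\int w\dd\mu=0$,
\[
E_0(x)-E_1(x)\le2\varepsilon E_1(M)\le\tfrac15ME_1(M),\qquad[w]=\frac{w(y,M)}{1-\varepsilon}\le\tfrac{10}{9}E_1(M).
\]
By \eqref{eq:wy} and \eqref{eq:small},
\[
-[w_y]/\rho\ge ME_1(M)-E_1(x)-E_0(x)\ge\big(\tfrac45M-o(1)\big)E_1(M).
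\]
Also $\int w_{yy}\dd\mu\le\rho MD$. Thus $\mathcal C\le-\rho(0.44M-o(1))$. By \eqref{eq:second}, $v_x''<0$ on $[0,g/10]$ for large $\rho$.

The left side of \eqref{eq:root} equals $L_\mu(M)$ and has derivative $(1-\varepsilon)v_x''<0$. By \eqref{eq:bounds}, it exceeds $F(M)$ at $\varepsilon=0$ and is below $F(M)$ at $\varepsilon=g/10$. So there is a unique root $\varepsilon(x)$. By \eqref{eq:bounds} again, $\rho\varepsilon(x)$ is bounded above and away from zero.

At this root, $E_1(x)=o(\varepsilon E_1(M))$ and $E_0(M)=o(E_1(M))$. Hence $E_0(x)\sim\varepsilon E_1(M)$, and taking logarithms gives $y\to\theta_\infty(x)$ uniformly. Moreover $D\sim\rho\varepsilon E_1(M)(1+M-x)$, $z\to M$ and $e^{\rho(M-z)}\sim1/\varepsilon$. The equation $L_\mu(M)-V(\mu)=F(M)-V(\mu)$ now gives \eqref{eq:rate}.

\paragraph{Step 4: part (i).}
From here on, ``large'' may also depend on $m$. Since $P\ge0$ and $\int P\dd\mu_0\le1$, we have $P(M)\le1/m$. Let $\mu\in\Lambda\setminus\{\delta_M\}$ have lowest state $x$. Then $L_\mu(M)\le1/m$, and \eqref{eq:bounds} gives $\varepsilon\ge c/\rho$ for some $c>0$. From
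\[
\varepsilon E_1(M)\le I\le E_0(x)\le e^{\rho y}
\]
we get $y\ge(M+\rho^{-1}\ln\varepsilon)/(1+M)\ge g/3$ for large $\rho$. Any further state $x'<M$ of $\mu$ would satisfy $E_1(x')\le e^{-\rho g^3/4}E_0(x)/\varepsilon\le\kappa\varepsilon E_0(x)$, contradicting Step 1. So $\supp\mu=\{x,M\}$.

Once $C/\rho<\min\{m,g/10\}$, these pools cannot absorb all the mass of $M$. Every optimal policy therefore discloses $M$, and $P(M)=F(M)$. By Lemma~\ref{lem:price} and Step 3, the pool containing $x$ has $\varepsilon=\varepsilon(x)$. Bayes plausibility gives these pools the weights $\mu_0(\mathrm{d}x)/(1-\varepsilon(x))$ and puts the remainder on $\delta_M$.

\paragraph{Step 5: part (ii).}
This step uses only Steps 1--3. All beliefs in $\Lambda\setminus\{1\}$ are at most $C/\rho$, and $V$ is strictly concave on $[0,1/10]$. So there is exactly one such belief, say $\hat\mu$. If $1\in\Lambda$, then $L_{\hat\mu}(1)\le P(1)=1$, so $\hat\mu\ge\varepsilon(0)>0$. Lemma~\ref{lem:price} then gives $L_{\hat\mu}(1)=1$, so $\hat\mu=\varepsilon(0)\le\mu_0$. If $1\notin\Lambda$, then $\hat\mu=\mu_0$ and $L_{\mu_0}(1)=P(1)>1$, so $\mu_0<\varepsilon(0)$.

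\paragraph{Step 6: part (iii).}
Now let the prior be arbitrary, and put $\alpha=1/\rho$ and $e_\rho=(\ln\rho)/\rho$. If $\mu([0,x])\ge\alpha$, then $\alpha E_0(x)\le I\le E_1(M)$, so $y\le\theta_\infty(x)+e_\rho$. Given $\mu$, the realized state $x$ has $\mu([0,x])<\alpha$ with probability at most $\alpha$. Under any policy, therefore,
\begin{equation}\label{eq:upper}
\Pr\big(y>\theta_\infty(x)+e_\rho\big)\le\alpha .
\end{equation}
Together with $z\le M$, this gives the upper bound on the limiting value.

For the lower bound, fix $\eta\in(0,M)$ and let $\mu^\eta$ be the prior conditioned on $[M-\eta,M]$. For large $\rho$, draw $x$ from the probability measure $(\mu_0-\alpha\mu^\eta)/(1-\alpha)$ and induce the posterior $(1-\alpha)\delta_x+\alpha\mu^\eta$. This policy has mean $\mu_0$. Its posteriors satisfy
\[
\alpha e^{\rho(1-y)(M-\eta)}\le I\le e^{\rho y(1-x+\eta)},
\]
so $y\ge\theta_\infty(x)-\eta-e_\rho$. They also satisfy $z\ge M-\eta-e_\rho$. Letting $\rho\to\infty$ and then $\eta\to0$ gives the limiting value.

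Since $p>0$ and $z\le M$, optimal policies must have $\mathbb E[F(\theta_\infty(x))-F(y)]\to0$. With \eqref{eq:upper} and $f_->0$, this gives convergence in probability. \qed

\section{Proofs of Theorem~\ref{thm:binary} and Proposition~\ref{prop:gap}}\label{app:binary}

\subsection{Preliminaries}

Put $n(\rho)=(e^\rho-1)/\rho$ and $Q_\gamma=n(\rho)G_\gamma$. With $A=e^{\rho\theta}-1$ and $B=e^{\rho(1-\theta)}-1$, we have $e^\rho-1=A+B+AB$, and so
\begin{equation}\label{eq:Q}
Q_0=\frac A\rho,\qquad Q_1=\frac A\rho\Big(1+\frac{AB}{A+B}\Big).
\end{equation}
For $\theta>0$, both increase strictly in $\rho$, from $\theta$ to infinity. Both have slope one at $\theta=0$. Using also $1-G_1(\theta,\rho)=G_1(1-\theta,\rho)$, we find
\[
V'(0)=f(0)n(\rho),\qquad V'(1)=f(1)n(\rho)\big(p+(1-p)e^{-\rho}\big).
\]
With $c=e^{-\rho/2}$ and $\xi=\rho(\theta-\frac12)$, we have $2G_1-1=\sinh\xi/(\cosh\xi-c)$. Hence
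\[
\partial_\theta G_1=\frac\rho2\,\frac{1-c\cosh\xi}{(\cosh\xi-c)^2}>0,
\]
and
\begin{equation}\label{eq:logconcave}
\partial_\xi^2\ln\partial_\theta G_1=-\frac{c(\cosh\xi-c)}{(1-c\cosh\xi)^2}-\frac{2(1-c\cosh\xi)}{(\cosh\xi-c)^2}<0\qquad\text{for }\theta\in[0,1].
\end{equation}
Being symmetric and log-concave, $\partial_\theta G_1$ is smallest at the endpoints. Thus $\partial_\theta Q_1\ge1$.

\begin{lemma}\label{lem:drift}
Fix $\theta\in(0,1)$, and let $z(\rho)$ be the value of $\vartheta_0$ at the belief where $\vartheta_1=\theta$. Then $z(\rho)$ is strictly increasing.
\end{lemma}

\begin{proof}
We have $e^{\rho z(\rho)}=(Ae^\rho+B)/(A+B)$. The function $z$ is continuous, takes values in $(\theta,1)$, and tends to $\theta$ as $\rho\to0$. So it suffices to show that it is injective. For $\zeta\in(\theta,1)$,
\[
Ae^\rho+B-e^{\rho\zeta}(A+B)=\rho\int e^{\rho t}\sigma(t)\dd t,\qquad
\sigma=\mathbf 1_{[0,1-\theta)}+\mathbf 1_{[1,1+\theta)}-\mathbf 1_{[\zeta,\zeta+\theta)}-\mathbf 1_{[\zeta,\zeta+1-\theta)} .
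\]
The step function $\sigma$ is nonzero and has integral zero. It is nonpositive on $[\zeta,\zeta+1-\theta)$ and nonnegative elsewhere. Suppose that $z(\rho)=z(\rho')=\zeta$ with $\rho\ne\rho'$. Then $\sigma$ is orthogonal to $1$, $e^{\rho t}$ and $e^{\rho't}$. Take a nonzero combination of these functions that vanishes at $\zeta$ and at $\zeta+1-\theta$. It has at most two zeros counted with multiplicity, so it changes sign exactly at these points. It is therefore not orthogonal to $\sigma$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:binary}}

We first translate the inequalities defining $\rho_0$ and $\rho_1$. Suppose that $V(\mu)<V'(0)\mu$ for all $\mu>0$. Then a price line that touches $V$ at $0$ touches it nowhere else, so no optimal policy discloses state $0$. Suppose instead that $V(\mu)>V'(0)\mu$ for some $\mu$. Then the maximizers of $V(\mu)/\mu$ form a compact subset of $(0,1]$. At every prior below that set, the optimal policies are those supported on $0$ and on these maximizers. All of them disclose state $0$, and one is an upper-censorship policy. The same reasoning applies at state $1$.

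It remains to prove finiteness and monotonicity. We show that the weak inequality defining $\rho_0$ at some $\rho$ implies the strict one at every smaller $\rho$. For $\rho_1$ we show the same at every larger $\rho$.

\paragraph{Part (i).}
Suppose that $V(\mu)\ge f(0)n(\rho)\mu$ with $\mu>0$, and let $\rho'<\rho$. If $n(\rho)\mu>n(\rho')$, then $1>f(0)n(\rho')$, which is the strict inequality at $\rho'$ and belief $1$. Otherwise define $\mu'$ by $n(\rho')\mu'=n(\rho)\mu$. The number $\vartheta_\gamma$ solves $Q_\gamma(\vartheta_\gamma,\rho)=n(\rho)\mu$, and $Q_\gamma$ increases in $\rho$. So both $\vartheta_0$ and $\vartheta_1$ are strictly higher at $(\mu',\rho')$ than at $(\mu,\rho)$, and the strict inequality holds at $(\mu',\rho')$.

If $\rho>\max\varphi$, then $F<f(0)Q_0\le f(0)Q_1$ on $(0,1]$. Hence $\rho_0\le\max\{0,\max\varphi\}$.

\paragraph{Part (ii).}
Since $V'(1)\to\infty$ as $\rho\to\infty$, taking $\mu=0$ shows that $\rho_1$ is finite. For $\mu<1$, let $t=1-\vartheta_1(\mu)$ and $s=1-\vartheta_0(\mu)$, so that $0<s\le t$. Then
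\[
n(\rho)(1-\mu)=Q_1(t,\rho),\qquad e^{-\rho}n(\rho)(1-\mu)=(1-e^{-\rho s})/\rho .
\]
If $p=1$, the inequality defining $\rho_1$ reads $1-F(1-t)\le f(1)Q_1(t,\rho)$. Its right side is strictly increasing in $\rho$, as required.

In general, let $\Phi(\mu,\rho)=V'(1)(1-\mu)-(1-V(\mu))$. Then
\begin{equation}\label{eq:Phi}
\Phi=f(1)\rho\big(pU_1(t,\rho)-(1-p)U_0(s,\rho)\big)-pZ(t)-(1-p)Z(s),
\end{equation}
where
\[
U_1(t,\rho)=\frac{Q_1(t,\rho)-t}{\rho},\qquad U_0(s,\rho)=\int_0^s(s-q)e^{-\rho q}\dd q,\qquad Z(t)=1-F(1-t)-f(1)t .
\]
The function $U_0$ increases in $s$ and decreases in $\rho$. The function $U_1$ is nondecreasing in $t$, because $\partial_\theta Q_1\ge1$. It is strictly increasing in $\rho$, because \eqref{eq:Q} at $\theta=t$ gives
\[
U_1=\frac{A-\rho t}{\rho^2}+\frac{A/\rho}{\rho/A+\rho/B},
\]
where the last term is zero if $t=1$. Finally, $Z(0)=0$ and $Z(1)=1-f(1)\ge0$. By log-concavity, $Z$ is nondecreasing on some interval $[0,t_0]$ and nonincreasing on $[t_0,1]$. In particular $Z\ge0$.

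Suppose that $\Phi(\mu,\rho)\ge0$, so that $pU_1-(1-p)U_0\ge0$. Let $\rho'>\rho$. We choose a belief $\mu'$, with associated numbers $t'$ and $s'$ at $\rho'$, as follows.
\begin{itemize}
\item If $s\le t_0$, choose $\mu'$ with $t'=t$. Lemma~\ref{lem:drift} gives $s'\le s$.
\item If $s>t_0$, choose $\mu'$ with $s'=s$. Lemma~\ref{lem:drift} gives $t'\ge t>t_0$.
\end{itemize}
If $\mu=0$, both choices give $t'=s'=1$. In each case neither $Z$ term in \eqref{eq:Phi} rises, while $pU_1-(1-p)U_0$ rises strictly. Hence $\Phi(\mu',\rho')>0$. \qed

\subsection{Proof of Proposition~\ref{prop:gap}}

(i) Symmetry and log-concavity give $F(\theta)\ge f(0)\theta$. For $\theta\in(0,1]$, let $\hat\rho(\theta)\ge0$ solve $f(0)Q_1(\theta,\hat\rho)=F(\theta)$, with $Q_1(\theta,0)=\theta$. Since $1-F(1-t)=F(t)$ and $f(1)=f(0)$, the definitions give $\rho_0=\sup\hat\rho$ and $\rho_1=\inf\hat\rho$. These coincide only if $\hat\rho$ is constant, which gives the stated exceptions.

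(ii) Fix $\rho>\max\{0,\max\varphi\}$, so that $\rho>\rho_0$ for every $p$. At this $\rho$, the second derivative of $F\circ\vartheta_0$ is negative and bounded away from zero, and that of $F\circ\vartheta_1$ is bounded. So $V$ is strictly concave for small $p$, and no optimal policy discloses state $1$. Theorem~\ref{thm:binary}(ii) gives $\rho_1\ge\rho$.

(iii) Subtracting an affine function, we may assume that $H(0)=H(1)=0$. For small $\tau>0$, let $F=G_1+\tau H\circ G_1$, where $G_1=G_1(\cdot,\rho)$. Then $V(\mu)=\mu+\tau H(\mu)$, which has the required maximizers. Also
\[
\ln f=\ln\partial_\theta G_1+\ln\big(1+\tau H'(G_1)\big)
\]
is strictly concave for small $\tau$, by \eqref{eq:logconcave}. Finally $f(1)=(1+\tau H'(1))/n(\rho)<1$ for small $\tau$. \qed

\end{document}
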